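\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\pin}{\mathsf{in}}
\newcommand{\pout}{\mathsf{out}}

\title{The Power and Limits of Uniform Sampling\\ for Wasserstein Barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

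\begin{abstract}
The Wasserstein barycenter is the standard average of a collection of probability distributions. For distributions with $\ell$ atoms, known coresets have size linear in $\ell$, and known dimension-free sampling bounds need regularity assumptions. We prove a meta-theorem: whenever a near-optimal center of a point set can be computed from a small uniform sample, so can a near-optimal barycenter, with an overhead that is only logarithmic in $\ell$. In Euclidean space of any dimension, $\poly(1/\eps)\log\ell$ samples yield a $(1+\eps)$-approximation.

For inputs in the unit ball of $\R^d$, we determine the best error achievable from $n$ samples. It is $\sqrt{D/n}$ for $D=\min\{d,\log\ell\}\le n$, up to factors $D^{o(1)}$ and $\poly(\log n)$. In particular, no rate is free of both the dimension and the support size. Finally, coresets cannot match these bounds. Locally decodable codes give inputs on which every $\eps$-coreset has size $\Omega(\ell^{1-\delta})$, for any fixed $\delta>0$ and $\eps=1/\poly(\log\ell)$.
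\end{abstract}

\section{Introduction}

A common way to cluster a large data set is to keep only a small part of it. A \emph{coreset} is a weighted subset on which every solution has nearly its true cost. A \emph{uniform sample} need not have this property, but it can be drawn without reading the input, and it may still reveal a near-optimal solution. For many problems the two approaches need about the same number of points. For the geometric median, both need about $\eps^{-2}$ in any dimension.

This paper studies the \emph{Wasserstein barycenter}~\cite{AC11}. The input is a collection $\calP$ of probability distributions, each with at most $\ell$ atoms. The goal is to find a distribution $\nu$ that minimizes
\begin{equation}\label{eq:cost}
\cost(\nu):=\frac1{|\calP|}\sum_{\mu\in\calP}W_p^p(\mu,\nu),
\end{equation}
where $W_p$ is the $p$-Wasserstein distance. The most studied cases are $p=1$ and $p=2$.

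Braverman, Cohen-Addad, Jiang, Krauthgamer, Schwiegelshohn, Toftrup and Wu~\cite{BCJ22} reduced coreset construction to uniform sampling from rings. For the sum of $W_p$ distances between $\ell$-point sets in $\R^d$, they obtained coresets of size $\tilde O(\eps^{-2}d\ell)$ and $\tilde O(\eps^{-4}\ell)$, improving on~\cite{ISZ21}. Their other main application, capacitated clustering, now has tight bounds~\cite{PSSW26,PSS26}. For barycenters we know of neither an improvement nor a lower bound in terms of $\ell$. The factor $\ell$ matters: if the distributions are images, then $\ell$ is the number of pixels, and it can easily exceed $|\calP|$.

The same difficulty appears in statistics, where $\calP$ is a population and $n$ of its members are observed. Le Gouic, Paris, Rigollet and Stromme~\cite{LPRS23} proved a dimension-free rate for $p=2$, assuming that the optimal maps from the barycenter are regular. The bounds of~\cite{ALP20,CDM24} hold under other assumptions, but their exponents deteriorate with the dimension. This leaves a basic question. With no assumption on the input, how many distributions must one see in order to find a near-optimal barycenter?

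\subsection{Our Results}

Fix $p\ge1$. Our first result transfers sampling algorithms from an arbitrary metric space $X$ to its Wasserstein space (Theorem~\ref{thm:meta}).
\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
If $m$ uniform samples suffice to find a $(1+\eps)$-approximate center of any point set in $X$, then $m\cdot\poly(1/\eps)\cdot\log\ell$ uniform samples suffice to find a $(1+O(\eps))$-approximate barycenter of any collection of distributions over $X$.
\end{minipage}}
\end{center}
In $\R^d$, this gives bounds that do not depend on $d$ (Corollary~\ref{cor:euclid}).
\begin{itemize}
\item For $p=1$, $\tilde O(\eps^{-4}\log\ell)$ samples suffice. The dependence on $\ell$ is exponentially smaller than in the coreset of~\cite{BCJ22}.
\item For $p=2$, a $(1+\eps)$-approximation can be computed from $\poly(1/\eps)\log\ell$ samples in time $d\cdot\ell^{O(1/\eps)}$, regardless of $|\calP|$.
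\end{itemize}

Our second result determines the optimal rate for inputs in the unit ball of $\R^d$. Let $D:=\min\{d,\log_2\ell\}$.
\begin{itemize}
\item $\tilde O(D/\eps^2)$ samples suffice for additive error $\eps$ (Theorem~\ref{thm:upper}).
\item Every algorithm that uses $n$ samples has error at least $D^{-o(1)}\min\{1,\sqrt{D/n}\}$ on some input (Theorem~\ref{thm:lower}). This holds for relative error as well.
\end{itemize}
So the factor $\log\ell$ in the meta-theorem is essentially optimal. Moreover, the regularity assumption of~\cite{LPRS23} cannot be dropped, whatever estimator is used.

Our third result is that coresets must be exponentially larger (Theorem~\ref{thm:ldc} and Corollary~\ref{cor:ldc}).
\begin{itemize}
\item For no $\delta>0$ are there coresets of size $\ell^{1-\delta}\poly(1/\eps)$. Hence the exponent of $\ell$ in~\cite{BCJ22} is optimal.
\item Even for constant $\eps$, size $\poly(\log\ell)$ is impossible. Size $\ell^{o(1)}$ would imply a superpolynomial lower bound for binary linear locally decodable codes with a constant number of queries, which to our knowledge is open.
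\end{itemize}

As in~\cite{AC11}, our algorithms may output more than $\ell$ atoms, whereas~\cite{BCJ22} restricts the center to $\ell$ equally weighted points. For $p=2$ we show that this freedom is necessary. We do not determine the best exponent of $\eps$ for relative error, nor the best coreset size for constant $\eps$ and $p$.

\subsection{Our Techniques}

The upper bounds use the convexity of \eqref{eq:cost} under mixtures of distributions. A convex problem over $N$ candidate points can be solved from about $\log N$ samples, even if the sample misjudges the cost of many solutions. To find the candidates, note that each atom of an optimal barycenter is a center of the points matched to it. We do not know the matching, so we try all $\ell^m$ ways to pick one atom from each of $m$ sampled distributions.

Relative error needs a further idea, because a few distant atoms or distributions may dominate the cost. We describe a solution by the way it moves the mass of one sampled distribution, and we measure each coordinate by its transport cost. In these coordinates, every function $W_p^p(\mu,\cdot)$ is within a factor $1+\eps$ of a convex function whose Lipschitz constant does not depend on $\mu$.

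The sampling lower bound must defeat mixtures. We take the inputs to be orbits of a group of isometries, so that the problem reduces to choosing one point in the quotient. The group comes from a Reed--Muller code. It is designed so that nearly $D$ labels of a point can be shifted independently without changing its average cost. A small group of global rotations then forces every optimal point to prefer some labels over others. A slight hidden bias in each label therefore creates nearly $D$ independent testing problems.

The coreset lower bound rests on a gadget in which an optimal matching computes a parity. The query encodes a codeword, and the $t$-th input distribution evaluates all the parities that locally decode the $t$-th message bit. A query can thus raise its distance to any chosen subset of the input.

\subsection{Additional Related Work}

Barycenters can be computed in polynomial time in fixed dimension~\cite{AB21}. In general they are NP-hard to compute~\cite{AB22} and admit a $2$-approximation~\cite{Bor22}. Dvinskikh~\cite{Dvi22} applied mirror descent to barycenters on a fixed finite support, with additive error. Applied to a grid, that approach already gives the $d$-dependent half of Theorem~\ref{thm:upper} up to a logarithm. Uniform sampling for centers of point sets is studied in~\cite{IKI94,CLM16,CSS21,CKP26}, and tight coreset bounds for Euclidean clustering appear in~\cite{HHLX26,PSS26}.

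Several of our tools have earlier sources. That convex problems can be learnable without uniform convergence is shown in~\cite{SSSS10,Fel16}. Exponential weights on a tree of nets appear in~\cite{CGGG17}, and the walk in Lemma~\ref{lem:hull} follows an idea of~\cite{BHI02}. Khot and Naor~\cite{KN06} realized quotients by codes inside transportation metrics. Bri\"et, Dvir and Gopi~\cite{BDG19} related locally decodable codes to the failure of uniform convergence for smooth functions on the hypercube.

\section{Preliminaries}

\paragraph{Notations.}
Fix a metric space $(X,\dist)$ and $p\ge1$, and assume $\ell\ge2$ and $0<\eps\le1/2$. Asymptotic notation hides factors that depend on $p$, and $\tilde O(f)$ also hides $\poly(\log f)$. A \emph{distribution} is a finitely supported probability measure on $X$. An \emph{$\ell$-tuple} is the uniform distribution on $\ell$ points, which need not be distinct.

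The quantity $W_p^p(\mu,\nu)$ is the minimum of $\E\dist(x,y)^p$ over couplings of $x\sim\mu$ and $y\sim\nu$. For two $\ell$-tuples, a bijection attains it. The function $W_p$ is a metric, and $W_p^p(\mu,\cdot)$ is convex under mixtures. By convexity of $a\mapsto a^p$, there is $1\le M=O(\eps^{1-p})$ such that
\begin{equation}\label{eq:tri}
(a+b)^p\le(1+\eps)a^p+Mb^p\qquad\text{for all }a,b\ge0.
\end{equation}

\begin{definition}[Barycenters and sampling]
A \emph{data set} $\calP$ is a finite multiset of distributions with at most $\ell$ atoms each. Let $\OPT$ be the infimum of \eqref{eq:cost} over all distributions $\nu$. A \emph{sample} is an independent uniformly random member of $\calP$, revealed in full. A sampling algorithm has no other access to $\calP$.
\end{definition}

\begin{definition}[Coresets]
Let $z\ge1$. A subset $S\subseteq\calP$ with weights $w$ is an \emph{$\eps$-coreset} if, for every $\ell$-tuple $\nu$,
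\[
\sum_{\mu\in S}w(\mu)W_p(\mu,\nu)^z\in(1\pm\eps)\sum_{\mu\in\calP}W_p(\mu,\nu)^z.
\]
The objective of~\cite{BCJ22} is the case $z=1$, and \eqref{eq:cost} is the case $z=p$.
\end{definition}

We use two standard results.

\begin{fact}[{Entropic mirror descent; see~\cite[Theorem 6.1]{Bub15}}]\label{fact:md}
Let $K\subseteq\{z\in\R_{\ge0}^N:\|z\|_1\le1\}$ be closed and convex. Let $g$ be a random convex function on $\R^N$ that is $L$-Lipschitz in $\|\cdot\|_1$, and let $\bar g:=\E g$. From $n$ independent copies of $g$, mirror descent returns $\hat z\in K$ with $\E\bar g(\hat z)\le\min_K\bar g+O(L\sqrt{\log(2N)/n})$.
\end{fact}

\begin{fact}[{Exponential weights; see~\cite[Theorem 2.2]{CL06}}]\label{fact:hedge}
Suppose that in each of $n$ rounds, the losses of $N$ experts lie in an interval of length $R$. Exponential weights chooses a distribution over the experts before each round. For every loss sequence, its total expected loss exceeds that of any expert by at most $R\sqrt{n\ln N}$.
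\end{fact}

\paragraph{Local problems.}
Fix a distribution $\nu^*$ and an optimal coupling of it with each $\mu\in\calP$. For $y\in\supp\nu^*$, let $\mu^y$ be the conditional law of the point coupled to $y$. Let $Q_y$ be the average of $\mu^y$ over $\mu\in\calP$, and put $f_y(c):=\E_{x\sim Q_y}\dist(x,c)^p$. Then $\cost(\nu^*)=\E_{y\sim\nu^*}f_y(y)$. Also, if $\mu_1,\mu_2,\dots$ are samples and $x_i\sim\mu_i^y$ independently, then for fixed $y$ the $x_i$ are independent draws from $Q_y$.

\begin{lemma}\label{lem:local}
For every random pair $(y,y')$ with $y\sim\nu^*$, the law $\nu'$ of $y'$ satisfies $\cost(\nu')\le\E f_y(y')$.
\end{lemma}
\begin{proof}
Given $\mu$, draw $(y,y')$ and then $x\sim\mu^y$. The pair $(x,y')$ couples $\mu$ with $\nu'$. Now average over $\mu$.
\end{proof}

\section{A Sampling Framework}

\begin{definition}[Sampling size]
The space $X$ has \emph{sampling size} $m$ for $p$ and $\eps$ if there is a randomized map $\mathcal A:X^m\to X$ with the following property. For every distribution $Q$, the output of $\mathcal A$ on $m$ independent draws from $Q$ minimizes $c\mapsto\E_{x\sim Q}\dist(x,c)^p$ within a factor $1+\eps$, with probability at least $1/2$.
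\end{definition}

\begin{theorem}\label{thm:meta}
Suppose that $X$ has sampling size $m$. There is an algorithm that draws $\tilde O(\eps^{2-4p})\cdot m\log\ell$ samples from any data set and returns a distribution $\hat\nu$ with
\[
\E\cost(\hat\nu)\le(1+O(\eps))\OPT.
\]
It uses $\poly(\ell^m/\eps)$ operations, distance evaluations and calls to $\mathcal A$.
\end{theorem}

Markov's inequality for $\cost(\hat\nu)-\OPT\ge0$ turns this into a guarantee that holds with probability $0.99$. The sampling size of $\R^d$ is $\lceil2/\eps\rceil$ for $p=2$~\cite{IKI94}, $O(\eps^{-2})$ for $p=1$~\cite{CLM16}, and $\tilde O(\eps^{-p-3})$ in general~\cite{CSS21}. We obtain the following.

\begin{corollary}\label{cor:euclid}
In $\R^d$, a $(1+\eps)$-approximate barycenter can be computed from $\poly(1/\eps)\log\ell$ samples, with probability $0.99$. For $p=1$ the number of samples is $\tilde O(\eps^{-4})\log\ell$. For $p=2$ the running time is $d\cdot\ell^{O(1/\eps)}$.
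\end{corollary}

\begin{remark}
The output can be made sparse. The value $W_p^p(\mu,\hat\nu)$ is the cost of clustering $\hat\nu$ around $\ell$ centers with prescribed loads. So we may replace $\hat\nu$ by an assignment-preserving coreset of it, in the sense of~\cite{BCJ22}. In $\R^d$ with $p\in\{1,2\}$, this leaves $\tilde O(\ell\eps^{-p-2})$ atoms~\cite{PSS26}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:meta}}

Set $t:=\lceil\log_2(1/\eps)\rceil$ and $s:=\lceil2\cdot3^pM\ln(1/\eps)\rceil$. For a real function $\pi$ on finitely many pairs of points, put
\[
\|\pi\|:=\sum_{x,y}\dist(x,y)^p\,|\pi(x,y)|.
\]
The algorithm has five steps.
\begin{enumerate}
\item Draw a sample $\mu_0$.
\item Repeat $t$ times: draw samples $\mu_1,\dots,\mu_m$ and one random seed, and run $\mathcal A$ with that seed on every element of $\supp\mu_1\times\dots\times\supp\mu_m$. Let $Y$ consist of all the outputs, together with $\supp\mu_0$.
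\item Draw $s$ samples, and let $B$ be the largest value of $W_p^p(\mu,\mu_0)$ among them.
\item Let $\Pi$ be the set of probability vectors $\pi$ on $\supp\mu_0\times Y$ with first marginal $\mu_0$ and $\|\pi\|\le3^pB$. Write $\nu_\pi$ for the second marginal.
\item Draw $n$ samples, run mirror descent over $\Pi$ on the functions $g_\mu$ defined below, and output $\hat\nu:=\nu_{\hat\pi}$.
\end{enumerate}
Fix any distribution $\nu^*$. The triangle inequality through $\nu^*$ gives
\begin{equation}\label{eq:mu0}
\E\cost(\mu_0)\le2^p\cost(\nu^*).
\end{equation}

\paragraph{Candidate points.}
We first show that $Y$ supports a good solution.

\begin{lemma}\label{lem:cand}
There is a distribution $\nu'$ on $Y$, determined by Steps 1 and 2, with $\E\cost(\nu')\le(1+\eps+2^p\eps)\cost(\nu^*)$.
\end{lemma}
\begin{proof}
Draw $y\sim\nu^*$. From every $\mu$ sampled in Steps 1 and 2, draw one point according to $\mu^y$. This gives a point $x_0\in\supp\mu_0$ and $t$ inputs for $\mathcal A$. Let $y'\in Y$ minimize $f_y$ among $x_0$ and the $t$ outputs. Let $\nu'$ be the law of $y'$ given the samples and the seeds.

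For fixed $y$, all the drawn points are independent with law $Q_y$. So all $t$ runs fail with probability at most $\eps$, independently of $x_0$. Since $\E f_y(x_0)\le2^pf_y(y)$, we get $\E f_y(y')\le(1+\eps+2^p\eps)f_y(y)$. Apply Lemma~\ref{lem:local}.
\end{proof}

\paragraph{The radius.}
The number $B$ may be far below $\OPT$, because Step 3 can miss distant distributions. The next lemma shows that this is harmless.

\begin{lemma}\label{lem:radius}
$\E\min_{\pi\in\Pi}\cost(\nu_\pi)\le(1+O(\eps))\cost(\nu^*)$, and $\E B\le2^ps\cost(\nu^*)$.
\end{lemma}
\begin{proof}
The second claim follows from \eqref{eq:mu0} by bounding the maximum by the sum.

Call $\mu\in\calP$ \emph{far} if $W_p^p(\mu,\mu_0)>B$, and let $\kappa$ be the fraction of far distributions. Put $\kappa_0:=1/(2\cdot3^pM)$. Given $\mu_0$, we have $\kappa>\kappa_0$ with probability at most $(1-\kappa_0)^s\le\eps$. On this event we use the diagonal coupling, which lies in $\Pi$ and represents $\mu_0$. By \eqref{eq:mu0}, this contributes $O(\eps)\cost(\nu^*)$ to the expectation.

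Suppose now that $\kappa\le\kappa_0$, and let $R:=W_p(\mu_0,\nu')$. If $R^p\le3^pB$, then an optimal coupling of $\mu_0$ and $\nu'$ lies in $\Pi$. Otherwise, every $\mu$ that is not far has $W_p(\mu,\mu_0)\le R/3$ and $W_p(\mu,\nu')\ge2R/3$. Every far $\mu$ has $W_p^p(\mu,\mu_0)\le(1+\eps)W_p^p(\mu,\nu')+MR^p$ by \eqref{eq:tri}. Hence
\[
\cost(\mu_0)\le(1+\eps)\cost(\nu')-(1-\kappa)(R/3)^p+\kappa MR^p\le(1+\eps)\cost(\nu').
\]
In both cases, Lemma~\ref{lem:cand} completes the proof.
\end{proof}

\paragraph{A Lipschitz objective.}
For $\mu\in\calP$, define
\[
g_\mu(\pi):=\min_{\pi'\in\Pi}\bigl\{W_p^p(\mu,\nu_{\pi'})+2^{p-1}M\|\pi-\pi'\|\bigr\}.
\]

\begin{lemma}\label{lem:lip}
The function $g_\mu$ is convex and $2^{p-1}M$-Lipschitz with respect to $\|\cdot\|$. For every $\pi\in\Pi$,
\[
g_\mu(\pi)\le W_p^p(\mu,\nu_\pi)\le(1+\eps)g_\mu(\pi).
\]
\end{lemma}
\begin{proof}
The expression in braces is jointly convex in $(\pi,\pi')$ and Lipschitz in $\pi$, which gives the first claim. Taking $\pi'=\pi$ gives the left inequality.

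Let $\pi,\pi'\in\Pi$. For each $x$, the rows $\pi(x,\cdot)$ and $\pi'(x,\cdot)$ have the same total. Leave their common part in place and match the remaining masses arbitrarily. Since $\dist(y,y')^p\le2^{p-1}(\dist(x,y)^p+\dist(x,y')^p)$, this shows that $W_p^p(\nu_\pi,\nu_{\pi'})\le2^{p-1}\|\pi-\pi'\|$. The right inequality now follows from \eqref{eq:tri}.
\end{proof}

\paragraph{Concluding the analysis.}
If $B=0$, then $\Pi$ is a single point and we output it. Otherwise, use the coordinates $z_{x,y}:=\dist(x,y)^p\pi(x,y)/(3^pB)$ for $x\ne y$. They determine $\pi\in\Pi$, because its first marginal is fixed. There are $N\le\ell(t\ell^m+\ell)$ coordinates, and $\|z\|_1\le1$ on $\Pi$. In these coordinates every $g_\mu$ is $O(MB)$-Lipschitz in $\|\cdot\|_1$.

Condition on Steps 1--3. Fact~\ref{fact:md} and Lemma~\ref{lem:lip} give
\[
\E\cost(\hat\nu)\le(1+\eps)\min_{\pi\in\Pi}\cost(\nu_\pi)+O\bigl(MB\sqrt{\log(2N)/n}\bigr).
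\]
Take $n=\lceil(Ms/\eps)^2\log(2\ell(t\ell^m+\ell))\rceil=\tilde O(\eps^{2-4p})\,m\log\ell$. By Lemma~\ref{lem:radius}, $\E\cost(\hat\nu)\le(1+O(\eps))\cost(\nu^*)$, and $\nu^*$ was arbitrary. Each step of mirror descent solves a linear program and an entropy projection of polynomial size. \qed

\section{Sampling Bounded Inputs in $\R^d$}

Let $\mathbb B$ be the Euclidean unit ball. Projection onto $\mathbb B$ increases no distance to a point of $\mathbb B$. So when the input lies in $\mathbb B$, we may assume that all solutions do.

\begin{theorem}\label{thm:upper}
For $n\ge2$, there is an algorithm that draws $2n$ samples from any data set in $\mathbb B\subset\R^d$ and returns $\hat\nu$ with
\[
\E\cost(\hat\nu)-\OPT\le O\Bigl(\min\Bigl\{\sqrt{d/n},\ \log n\cdot\sqrt{\log(n\ell)/n}\Bigr\}\Bigr).
\]
\end{theorem}

Let $L:=p2^{p-1}$, the Lipschitz constant of $a\mapsto a^p$ on $[0,2]$. Let $H$ be the convex hull of the atoms of the first $n$ samples, and fix a distribution $\nu^*$ on $\mathbb B$.

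\begin{lemma}\label{lem:hull}
There is a distribution $\nu'$ on $H$, determined by the first $n$ samples, with $\E\cost(\nu')\le\cost(\nu^*)+4L/\sqrt n$.
\end{lemma}
\begin{proof}
Fix $y\in\supp\nu^*$. Draw $x_i\sim\mu_i^y$ for $i\le n$, and draw $x_{n+1}\sim Q_y$. Let $y_j$ be the point closest to $y$ in the convex hull of $x_1,\dots,x_j$, and put
\[
\gamma_j:=\max\{0,\ |x_{j+1}-y_j|-|x_{j+1}-y|\}.
\]
Suppose that $\gamma_j>0$, and write $a:=y-y_j$ and $b:=x_{j+1}-y_j$. Then $\gamma_j\le|b|$ and $2\langle a,b\rangle\ge|b|^2-|a-b|^2\ge\gamma_j|b|$. Moving from $y_j$ toward $x_{j+1}$ by a distance $\gamma_j/2$ shows that
\[
|y_{j+1}-y|^2\le|y_j-y|^2-\gamma_j^2/4.
\]
Thus $\sum_{j\le n}\gamma_j^2\le16$, and $\E\gamma_j\le4/\sqrt n$ for a uniformly random $j\le n$. Since $x_{j+1}\sim Q_y$ is independent of $y_j$, we get $\E f_y(y_j)\le f_y(y)+4L/\sqrt n$. Apply Lemma~\ref{lem:local} with $y'=y_j$, conditionally on the samples.
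\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For the first bound, let $Y:=\mathbb B$ and $\nu':=\nu^*$. For the second, let $Y:=H$ and take $\nu'$ from Lemma~\ref{lem:hull}.

\emph{A tree of nets.} Let $J:=\lceil\frac12\log_2n\rceil$ and $Y_0:=\{0\}$. For $1\le j\le J$, let $Y_j\subseteq Y$ be a $2^{-j}$-net of $Y$. For the ball we can take $|Y_j|\le(3\cdot2^j)^d$. For $H$ we take all averages of $4^j$ atoms, so $|Y_j|\le(n\ell)^{4^j}$. These averages form a net by Maurey's argument: a point of $H$ is the mean of a random atom, and the average of $4^j$ independent copies has variance at most $4^{-j}$.

Attach each point of $Y_j$ to a nearest point of $Y_{j-1}$, and discard the nodes that have no descendant in $Y_J$. The leaves below a node of level $j-1$ form a set of diameter at most $2^{3-j}$.

\emph{The algorithm.} Each internal node runs exponential weights on its children, for $n$ rounds. In round $i$, descending from the root according to the current weights gives a distribution $\nu_i$ on the leaves. Draw a fresh sample $\mu_i$. Let $\psi$ be an optimal dual potential on $\supp\mu_i$ for $W_p^p(\mu_i,\nu_i)$, and put
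\[
\phi_i(y):=\min_{x\in\supp\mu_i}\bigl(|x-y|^p-\psi(x)\bigr).
\]
This function is $L$-Lipschitz on $\mathbb B$. Strong duality for $\nu_i$ and weak duality for $\nu'$ give
\begin{equation}\label{eq:dual}
W_p^p(\mu_i,\nu_i)-W_p^p(\mu_i,\nu')\le\E_{\nu_i}\phi_i-\E_{\nu'}\phi_i.
\end{equation}
The loss of a node in round $i$ is the expectation of $\phi_i$ at the leaf reached by descending from that node. The output is $\hat\nu:=\frac1n\sum_i\nu_i$.

\emph{Error analysis.} At a node of level $j-1$, the losses of the children differ by at most $L2^{3-j}$. Given $y\in Y$, add the guarantees of Fact~\ref{fact:hedge} along the path from the root to the leaf nearest to $y$. This gives
\[
\frac1n\sum_i\bigl(\E_{\nu_i}\phi_i-\phi_i(y)\bigr)\le L2^{-J}+L\sum_{j=1}^J2^{3-j}\sqrt{\frac{\ln|Y_j|}{n}}.
\]
The right side is $O(\sqrt{d/n})$ for the ball and $O(J\sqrt{\log(n\ell)/n})$ for $H$. Average over $y\sim\nu'$ and use \eqref{eq:dual}. Since $\mu_i$ is independent of $(\nu_i,\nu')$, the same bound holds for $\frac1n\sum_i\E\cost(\nu_i)-\E\cost(\nu')$. Convexity of $\cost$ completes the proof.
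\end{proof}

\section{A Sampling Lower Bound via Quotients by Codes}

\begin{theorem}\label{thm:lower}
Fix $p\ge1$, and let $D:=\min\{d,\log_2\ell\}$ be sufficiently large. For every algorithm that uses $n$ samples, there is a data set in $\mathbb B\subset\R^d$ with $\OPT\le1$ and
\[
\E\cost(\hat\nu)-\OPT\ge D^{-o(1)}\min\{1,\sqrt{D/n}\}.
\]
The $o(1)$ term depends only on $D$ and $p$. Moreover, for every $\delta>0$ there is a constant $\eps>0$ such that, in unrestricted dimension, expected error $\eps$ requires $\Omega_\delta((\log\ell)^{1-\delta})$ samples.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The code.}
Let $q$ be a prime that is sufficiently large in terms of $p$, let $r:=(q-1)/2$, and let $v\ge7$. Let $\mathcal R$ be the space of polynomials of degree at most $r$ on $\F_q^v$. Since $r<q$, we identify polynomials with functions. Assume that
\[
\Delta:=\binom{r-1+v-6}{v-6}\ge2q^6.
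\]
In this section, $m$ is the largest multiple of $q^6$ that is at most $\Delta/2$. Thus $\Delta/4\le m\le q^{v-6}$.

Choose $m/q^6$ distinct linear subspaces of codimension $6$, and let $J_1,\dots,J_m$ be all their translates. Put $\gamma:=q^{-6}$. Each flat $J_t$ contains a $\gamma$ fraction of the points, and each point lies in a $\gamma$ fraction of the flats.

We attach a label to each flat so that the values on one flat reveal its own label and no other. Let $U_t$ be the space of $f\in\mathcal R$ that vanish on $J_t$.

\begin{lemma}\label{lem:labels}
There are linear maps $\lambda_1,\dots,\lambda_m:\mathcal R\to\F_q$ such that, for every $t$, the value $\lambda_t(f)$ depends only on $f|_{J_t}$, $\lambda_t(1)=1$, and $(\lambda_{t'})_{t'\ne t}$ maps $U_t$ onto $\F_q^{m-1}$.
\end{lemma}
\begin{proof}
Choose each $\lambda_t$ independently and uniformly among the maps with the first two properties. Fix $t\ne t'$. Some affine function vanishes on $J_t$ but not on all of $J_{t'}$. Its products with the polynomials of degree at most $r-1$ show that the restriction of $U_t$ to $J_{t'}$ has dimension at least $\Delta$.

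Hence $\lambda_{t'}|_{U_t}$ is uniform in an affine space of dimension at least $\Delta-1$. It lies in the span of the other $m-2$ restrictions with probability at most $q^{m-\Delta+1}\le q^{1-m}$. Since $m^2q^{1-m}<1$, some choice avoids all these events.
\end{proof}

Let $A:=\{f\in\mathcal R:\lambda_t(f)=0\text{ for all }t\}$. The lemma has three consequences.
\begin{enumerate}
\item[(a)] Every vector in $\F_q^m$ equals $(\lambda_t(f))_t$ for some $f\in\mathcal R$. To see this, set the first label by a constant and correct the others by an element of $U_1$.
\item[(b)] For all $f\in\mathcal R$ and $t$, the polynomial $f-\lambda_t(f)$ agrees on $J_t$ with an element of $A$. To see this, correct the other labels by an element of $U_t$.
\item[(c)] If $f\in A$ is not zero on $J_t$, then it takes each value on less than half of $J_t$. Indeed, it is not constant there because $\lambda_t(1)=1$, so the Schwartz--Zippel lemma applies.
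\end{enumerate}

\paragraph{The distributions.}
Work in the space of functions $y:\F_q^v\to\mathbb C$ with norm $|y|^2:=\E_z|y(z)|^2$. This is a Euclidean space of real dimension $2q^v$. Put $K:=q^2+1$, $\omega:=e^{2\pi i/q}$ and $\zeta:=e^{2\pi i/K}$. The group
\[
G:=\{\zeta^a\omega^f:a\in\mathbb Z,\ f\in A\}
\]
acts isometrically by pointwise multiplication.

For $t\le m$ and $b\in\F_q$, let $O_{t,b}$ be the orbit of the unit vector $\gamma^{-1/2}\omega^b\mathbf 1_{J_t}$, and let $\mu_{t,b}$ be uniform on $O_{t,b}$. Define
\[
h_{t,b}(y):=\max_{x\in O_{t,b}}\operatorname{Re}\langle y,x\rangle,\qquad
c_{t,b}(y):=\dist(y,O_{t,b})^p=\bigl(1+|y|^2-2h_{t,b}(y)\bigr)^{p/2}.
\]
Every distribution $\nu$ satisfies
\begin{equation}\label{eq:orbit}
W_p^p(\mu_{t,b},\nu)\ge\E_{y\sim\nu}c_{t,b}(y).
\end{equation}
Equality holds when $\nu$ is uniform on an orbit of $G$: apply a random element of $G$ to a closest pair. By (b), $\omega^fO_{t,b}=O_{t,b+\lambda_t(f)}$ for every $f\in\mathcal R$, and therefore
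\begin{equation}\label{eq:sym}
c_{t,b+\lambda_t(f)}(\omega^fy)=c_{t,b}(y).
\end{equation}

\paragraph{Symmetry breaking.}
Let $C(y):=\E_{t,b}\,c_{t,b}(y)$ for uniform $t$ and $b$, and let $y^*\in\mathbb B$ minimize $C$.

\begin{lemma}\label{lem:gap}
$\Gamma:=C(y^*)-\E_t\min_bc_{t,b}(y^*)=\Omega(q^{-11})$.
\end{lemma}
\begin{proof}
We show that $y^*$ is almost parallel to an orbit point on many flats, and that it distinguishes the labels on each such flat.

Let $\beta:=|y^*|\le1$ and $\Phi(h):=(1+\beta^2-2h)^{p/2}$. Then $\Phi'(0)=-\Theta(1)$. For $0\le h\le\beta$ we have $\Phi(h)=\Phi(0)+\Phi'(0)h+O(h^2)$. This is Taylor's theorem when $h\le1/4$, and otherwise all terms are $O(1)$.

Every $y$ of norm $\beta$ satisfies $0\le h_{t,b}(y)\le|y\mathbf 1_{J_t}|$ and $\E_t|y\mathbf 1_{J_t}|^2=\gamma\beta^2$. Hence
\begin{equation}\label{eq:taylor}
C(y)=\Phi(0)+\Phi'(0)\,\E_{t,b}h_{t,b}(y)+O(\gamma\beta^2).
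\end{equation}
For the constant function $\beta$, a suitable power of $\zeta$ gives $h_{t,b}\ge\beta\sqrt\gamma\cos(\pi/K)$. Comparing $y^*$ with it in \eqref{eq:taylor}, we get
\begin{equation}\label{eq:corr}
\E_{t,b}h_{t,b}(y^*)\ge(1-O(q^{-3}))\beta\sqrt\gamma.
\end{equation}
Equation \eqref{eq:taylor} also gives $C(y^*)\ge1-O(\beta\sqrt\gamma)$. The constant function $\sqrt\gamma/2$ has cost at most $(1-\gamma/2)^{p/2}\le1-\gamma/4$. So $\beta=\Omega(\sqrt\gamma)$.

Put $s_t:=|y^*\mathbf 1_{J_t}|$, so that $\E_ts_t\le\beta\sqrt\gamma$. Call $t$ \emph{good} if
\[
0<s_t\le1/4\qquad\text{and}\qquad\max_bh_{t,b}(y^*)\ge\Bigl(1-\frac1{8q^2}\Bigr)s_t.
\]
The indices that fail the first condition contribute at most $4\gamma\beta^2$ to $\E_ts_t$. By \eqref{eq:corr}, those that fail the second contribute $O(\beta\sqrt\gamma/q)$. Using \eqref{eq:corr} once more,
\begin{equation}\label{eq:good}
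\E_t\bigl[s_t\mathbf 1_{t\text{ good}}\bigr]\ge\beta\sqrt\gamma/2=\Omega(\gamma).
\end{equation}

Fix a good $t$ and put $\bar y:=y^*\mathbf 1_{J_t}/s_t$. There are $b_0$ and $u\in O_{t,b_0}$ with $|\bar y-u|\le1/(2q)$. The elements of $O_{t,b}$ are the vectors $\zeta^a\omega^{b-b_0+f}u$ with $f\in A$. Among those with $f|_{J_t}=0$, one is within distance $\pi/K$ of $u$.

Now suppose that $f|_{J_t}\ne0$. At most one value of $f(z)$ puts the phase $\zeta^a\omega^{b-b_0+f(z)}$ at angle less than $\pi/q$ from $1$. By (c), this phase is at distance at least $2/q$ from $1$ on half of $J_t$. So the element is at distance at least $\sqrt2/q$ from $u$.

Since $\sqrt2/q-1/(2q)>1/(2q)+\pi/K$, the element of $O_{t,b}$ closest to $\bar y$ is a scalar multiple of $u$. Thus $h_{t,b}(y^*)=\rho\cos\theta_b$, where $\rho:=|\langle y^*,u\rangle|\ge s_t/2$ and $\theta_b$ is the angular distance from $\langle y^*,u\rangle$ to the set $\{\zeta^a\omega^{b-b_0}:a\in\mathbb Z\}$.

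Because $q$ and $K$ are coprime, these $q$ sets partition the $qK$-th roots of unity. So $\min_b\theta_b\le\pi/(qK)$ and $\max_b\theta_b\ge(1-1/q)\pi/K$. Two of the values $h_{t,b}(y^*)$ therefore differ by $\Omega(s_t/K^2)$. All these values are at most $1/4$, where $|\Phi'|=\Omega(1)$. It follows that
\[
\E_bc_{t,b}(y^*)-\min_bc_{t,b}(y^*)=\Omega\bigl(s_t/(qK^2)\bigr).
\]
The left side is nonnegative for every $t$, so \eqref{eq:good} proves the lemma.
\end{proof}

\paragraph{The hidden labels.}
Fix a rational $0<\eta\le1$. For $\tau\in\F_q^m$, let $\calP_\tau$ be a data set whose uniform sample is $\mu_{t,b}$ with the following law. The index $t$ is uniform. With probability $\eta$ we set $b=\tau_t$, and otherwise $b$ is uniform. The point mass at the origin shows that $\OPT\le1$.

Let $b_t$ minimize $c_{t,b}(y^*)$. By (a), there is $f\in\mathcal R$ with $\lambda_t(f)=\tau_t-b_t$ for all $t$. By \eqref{eq:sym}, the uniform distribution on the orbit of $\omega^fy^*$ shows that
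\begin{equation}\label{eq:opt}
\OPT(\calP_\tau)\le C(y^*)-\eta\Gamma.
\end{equation}

Now let $\tau$ be uniform. Let $S$ be the sequence of $n$ sampled pairs $(t,b)$, and let $e_t$ be the $\ell_1$ distance between the law of $\tau_t$ given $S$ and the uniform law. We may assume that $\hat\nu$ lies in $\mathbb B$, where $0\le c_{t,b}\le2^p$. Given $S$, the output is independent of $\tau$. So \eqref{eq:orbit} gives
\[
\E[\cost(\hat\nu)\mid S]\ge C(y^*)-2^p\eta\,\E_te_t.
\]
The law of one sampled pair has $\chi^2$-divergence, and hence relative entropy, at most $\eta^2q$ from the uniform law. Since the $\tau_t$ are independent,
\[
\sum_tI(\tau_t;S)\le I(\tau;S)\le n\eta^2q.
\]
Pinsker's inequality gives $\E_S\E_te_t\le\eta\sqrt{2nq/m}$. Together with \eqref{eq:opt}, the expected error for some $\tau$ is at least $\eta\Gamma-2^p\eta^2\sqrt{2nq/m}$. Choose $\eta\in[\eta_0/2,\eta_0]$ for $\eta_0:=\min\{1,2^{-p-2}\Gamma\sqrt{m/(nq)}\}$. The error is then at least
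\begin{equation}\label{eq:final}
\eta\Gamma/2=\Omega\bigl(q^{-23}\min\{1,\sqrt{m/n}\}\bigr).
\end{equation}

\paragraph{Choice of parameters.}
The dimension is $2q^v$, and each distribution has at most $Kq^{\dim\mathcal R}$ atoms, where $\dim\mathcal R=\binom{r+v}{v}\le q^v$.

For the first claim, take $v:=\lfloor\sqrt{\log D/\log\log D}\rfloor$, and let $q$ be the largest prime with $q^v\le D/(2\log_2D)$. Then the instance has dimension at most $d$ and at most $\ell$ atoms per distribution. Bertrand's postulate gives $q=D^{o(1)}$ and $\Delta\ge r^{v-6}/v!=D^{1-o(1)}$. So the assumptions on $q$ and $\Delta$ hold for large $D$, and \eqref{eq:final} is the claimed bound.

For the second claim, fix $q$ with $r\ge1/\delta$, and let $v=\Theta_q((\log\ell)^{1/r})$ be as large as the bound on the atoms permits. Then $m=\Omega_q(v^{r-1})=\Omega_q((\log\ell)^{1-\delta})$. For $n\le m$, the bound \eqref{eq:final} is a positive constant. \qed

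\begin{remark}
Let $p=2$ and let $\nu^*$ be any barycenter. By Lemma~\ref{lem:local}, each atom $y$ of $\nu^*$ is the mean of $Q_y$, so $f_y(y')=f_y(y)+|y-y'|^2$. The same lemma then gives $\cost(\hat\nu)-\OPT\le W_2^2(\hat\nu,\nu^*)$. Hence Theorem~\ref{thm:lower} also bounds from below the squared distance to the nearest barycenter, which is the error measure of~\cite{LPRS23}.
\end{remark}

\section{Coreset Lower Bounds via Locally Decodable Codes}

\begin{definition}
A code $c:\F_2^k\to\F_2^N$ is \emph{$\alpha$-decodable} if, for every $t\le k$, there is a family $\mathcal M_t$ of at least $\alpha N$ disjoint nonempty subsets of $\{1,\dots,N\}$ such that $\sum_{j\in T}c(\tau)_j=\tau_t$ for all $T\in\mathcal M_t$ and all $\tau\in\F_2^k$.
\end{definition}

\begin{theorem}\label{thm:ldc}
Suppose that an $\alpha$-decodable code $\F_2^k\to\F_2^N$ exists, and let $\ell:=2N$.
\begin{enumerate}
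\item There is a data set of Euclidean $\ell$-tuples on which, for all $p,z\ge1$, every $(\alpha/50)$-coreset has size greater than $k/2$.
\item Let $p=2$. Every algorithm that uses at most $k/2$ samples and outputs an $\ell$-tuple has, on some data set of Euclidean $\ell$-tuples, expected cost at least $1+\Omega(\alpha^2)$ times that of the best $\ell$-tuple.
\end{enumerate}
\end{theorem}

\begin{proof}
Take orthonormal vectors $u$, $e_j$, $\pin_{j,s}$ and $\pout_{j,s}$, for $j\le N$ and $s\in\F_2$. Call the last two kinds \emph{ports}. For a word $x\in\F_2^N$, let $\nu_x$ be the $\ell$-tuple of the points
\[
e_j+\tfrac12(\pin_{j,s}+\pout_{j,s+x_j})\qquad(j\le N,\ s\in\F_2).
\]
For $t\le k$ and $b\in\F_2$, define an $\ell$-tuple $\mu_{t,b}$ as follows.
\begin{itemize}
\item Each set $T=\{j_1<\dots<j_r\}\in\mathcal M_t$ contributes the points $\pout_{j_i,s}+\pin_{j_{i+1},s}$ for $i<r$ and $s\in\F_2$. It also contributes two \emph{end points}, $u+\pin_{j_1,0}$ and $u+\pout_{j_r,b+1}$.
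\item Each $j$ that lies in no set of $\mathcal M_t$ contributes $u+\pin_{j,0}$ and $u+\pin_{j,1}$.
\end{itemize}
A point of $\nu_x$ and a point of $\mu_{t,b}$ have squared distance $5/2$ if they share a port, and $7/2$ otherwise.

\emph{Matchings compute parities.} Consider the bipartite graph of the pairs that share a port. An index outside all sets gives two disjoint edges. A set $T$ gives two disjoint paths, each with $r$ points of $\nu_x$. The path that starts at $\pin_{j_1,0}$ reaches $\pout_{j_r,\sigma}$, where $\sigma:=\sum_{j\in T}x_j$.

If $\sigma=b$, then each path has one end point and a perfect matching. Otherwise one path has both end points and the other has none, so a maximum matching misses exactly one point of $\nu_x$. Let $V_{t,b}(x)$ be the number of sets $T\in\mathcal M_t$ with $\sigma\ne b$. An optimal bijection then has exactly $V_{t,b}(x)$ pairs at distance $\sqrt{7/2}$, and all other pairs at distance $\sqrt{5/2}$.

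\emph{Part 1.} Let $\calP:=\{\mu_{t,0}:t\le k\}$. If $\tau_t=0$, then $W_p(\mu_{t,0},\nu_{c(\tau)})=\sqrt{5/2}$. If $\tau_t=1$, then at least an $\alpha/2$ fraction of the pairs are long. Since $W_p\ge W_1$ and $\sqrt{7/5}>7/6$, the distance is then at least $(1+\alpha/12)\sqrt{5/2}$.

Let $S\subseteq\calP$ have size at most $k/2$, and let $\tau$ be the indicator of its complement. The queries $\nu_{c(0)}$ and $\nu_{c(\tau)}$ have the same cost on $S$, for any weights. Their costs on $\calP$ differ by a factor of at least $1+\alpha/24$. This exceeds $(1+\eps)/(1-\eps)$ for $\eps=\alpha/50$.

\emph{Part 2.} Let $\mu_{\rm in}$ and $\mu_{\rm out}$ be the $\ell$-tuples of the points $e_j+\pin_{j,s}$ and $e_j+\pout_{j,s}$, respectively. Fix a rational $w\le1/2$ and a uniformly random $\tau\in\F_2^k$. The data set gives weight $(1-w)/2$ to each of these two tuples, and weight $w/k$ to each $\mu_{t,\tau_t}$. Then
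\begin{equation}\label{eq:pure}
\cost(\nu_x)=\frac{1-w}2+w\Bigl(\frac52+\E_t\frac{V_{t,\tau_t}(x)}{\ell}\Bigr).
\end{equation}

We first show that arbitrary $\ell$-tuples do little better than the tuples $\nu_x$. Match an $\ell$-tuple $\nu$ optimally to $\mu_{\rm in}$ and to $\mu_{\rm out}$, so that each point $y$ of $\nu$ has partners $a$ and $a'$. We have $|a-a'|^2=2$ if they have the same index $j$, and $|a-a'|^2=4$ otherwise. Let $\kappa$ be the fraction of pairs of the second kind. The parallelogram law gives
\[
\tfrac12W_2^2(\mu_{\rm in},\nu)+\tfrac12W_2^2(\mu_{\rm out},\nu)=\tfrac12+\xi,\qquad
\xi:=\tfrac\kappa2+\E_y\Bigl|y-\tfrac{a+a'}2\Bigr|^2.
\]
Apart from a $2\kappa$ fraction of the indices $j$, both points $e_j+\pin_{j,s}$ are paired within index $j$. That pairing defines a bit $x_j$. Set the other bits to $0$. Then $W_2(\nu,\nu_x)=O(\sqrt\xi)$, and so
\[
\cost(\nu)\ge\cost(\nu_x)+(1-w)\xi-O(w\sqrt\xi)\ge\cost(\nu_x)-O(w^2).
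\]

The word $x$ depends only on $\nu$. After at most $k/2$ samples, at least half of the bits $\tau_t$ are still uniform. Moreover, $V_{t,0}(x)+V_{t,1}(x)\ge\alpha N$ for all $t$ and $x$. By \eqref{eq:pure}, the expected cost of the output exceeds $\cost(\nu_{c(\tau)})\le3/2$ by at least $w\alpha/8-O(w^2)$. Take $w$ to be a small constant times $\alpha$.
\end{proof}

\begin{corollary}\label{cor:ldc}
Let $p,z\ge1$. For every $0<\delta<1$ and infinitely many $\ell$, Euclidean $\eps$-coresets need size $\Omega(\ell^{1-\delta})$ for some $\eps=\Omega_\delta((\log\ell)^{-1/\delta})$. For a sufficiently small constant $\eps$, no bound $\poly(\log\ell)$ holds. The same bounds hold for the number of samples in Part 2 of Theorem~\ref{thm:ldc}, with error $\Omega(\eps^2)$.
\end{corollary}
\begin{proof}
Let $q$ be a large power of $2$, let $v:=\lfloor q^\delta/2\rfloor$, and let $N:=q^v$. The polynomials of degree at most $q-2$ on $\F_q^v$ form a space of dimension
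\[
k:=\binom{q-2+v}{v}\ge\Bigl(\frac{q-1}v\Bigr)^v\ge N^{1-\delta}.
\]
So they can take arbitrary values on some $k$ points $z_1,\dots,z_k$. Encode $\tau$ by choosing such a polynomial $f$ with $\operatorname{Tr}f(z_t)=\tau_t$ for all $t$, and listing $\operatorname{Tr}f(z)$ for all $z$. Here $\operatorname{Tr}$ is the trace to $\F_2$.

The values of $f$ on any line sum to zero. Hence each of the $(N-1)/(q-1)$ lines through $z_t$, with $z_t$ removed, decodes $\tau_t$. The code is therefore $(1/q)$-decodable, and $q=O_\delta((\log N)^{1/\delta})$.

Every binary linear locally decodable code with a constant number of queries, constant noise rate and constant advantage is $\Omega(1)$-decodable~\cite{KT00,GKST06}. Efremenko~\cite{Efr12} constructed such codes with $N=2^{k^{o(1)}}$, which gives the claim for constant $\eps$.
\end{proof}

\begin{remark}
By the last paragraph of the proof, coresets of size $\ell^{o(1)}$ for every constant $\eps$ would force $N=k^{\omega(1)}$ for all such codes. Also, the construction uses only $O(N^2)$ distinct points. By the Johnson--Lindenstrauss lemma, Part 1 of Theorem~\ref{thm:ldc} therefore holds for fixed $z$ in dimension $O(\alpha^{-2}\log\ell)$, with a smaller constant in place of $1/50$.
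\end{remark}

\end{document}
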